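# A short proof of the double-exponential law for mixed character sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Iggidr's theorems on large values of $\sum_n\chi(n)e(n\theta)$, treating all orders of $\chi$ at once. An elementary inequality reduces the maximum on an arc to the value at its midpoint. A positivity property then reduces the complex midpoint sum to its real part. The proof also gives the sharp constant for the maximum, uniformity in odd orders, and a longer range.

## 1. Results

Let $p$ be a large prime and $\chi$ a character modulo $p$ of order $d\ge2$. Write $e(\theta)=e^{2\pi i\theta}$ and $f(z)=\sum_{n=0}^{p-1}\chi(n)z^n$. For $K$ uniformly distributed modulo $p$, put
$$
m=\frac1{\sqrt p}\Big|f\Big(e\Big(\frac{K+1/2}p\Big)\Big)\Big|,\qquad
M=\frac1{\sqrt p}\max_{0\le x\le1}\Big|f\Big(e\Big(\frac{K+x}p\Big)\Big)\Big|,
$$
$$
\Psi(V)=\mathbb P(m\ge V),\qquad \Phi(V)=\mathbb P(M\ge V).
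$$
Let $\delta$ be the diameter of the set $\mu_d$ of $d$-th roots of unity. Thus $\delta=2$ for even $d$, and $\delta=2\cos\frac\pi{2d}$ for odd $d$. We write $\log_k$ for the iterated logarithm and $\gamma$ for Euler's constant.

### Previous work

For $d=2$, Montgomery [9] proved $\log_2p\ll\max_KM\ll\log p$. Conrey, Granville, Poonen and Soundararajan [2] showed, again for $d=2$, that $\lim_{p\to\infty}\Psi(V)=\exp(-\exp(\pi V/2+O(1)))$ for large fixed $V$.

The best distribution results I know are due to Iggidr [4]. They are stated for $1\le V\le\frac\delta\pi(\log_2p-2\log_3p)$.

* **(A)** [4, Theorem 1.1]. For $d=2$, we have $\Psi(V)=\exp\big(-C_2e^{\pi V/2}(1+O(e^{-\pi V/4}))\big)$ with an explicit constant $C_2$.
* **(B)** [4, Theorems 1.2 and 1.3, the main results]. We have $\Phi(V)=\exp(-\exp(\pi V/\delta+O(1)))$. For odd $d$ the $O(1)$ depends on $d$. For even $d$ it is absolute, with bounds $2.4\cdot10^{-6}$ and $0.3207$ for the coefficient of $e^{\pi V/2}$.

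For even $d$, Iggidr also gives a lower bound for $\Phi$ of the shape (A), and predicts that its constant is the true one.

Since then, Tardy [10] has extended Montgomery's bounds to shifted sums. Lebreton [8] has found the sharp constant in a parallel problem, on maxima of partial sums of trace functions. I know of no proof of (A) or (B) other than that in [4].

### The theorem

Let $\omega=1$ for even $d$ and $\omega=i$ for odd $d$. With $X,X'$ independent and uniform on $\mu_d$, define
$$
W=\frac{\omega(X-X')}{\delta},\qquad \beta(y)=\log\mathbb E\,e^{y\operatorname{Re}W},\qquad
C_d=\frac14\exp\Big(-\gamma+\int_0^\infty\beta''(y)\log y\,dy\Big).
$$
From now on, implied constants are absolute unless indicated. In particular they do not depend on $d$.

**Theorem.** *We have $C_d\asymp1$. There is an absolute constant $c_0$ such that, for all large $p$, all nonprincipal $\chi$ modulo $p$, and*
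$$
1\le V\le\frac\delta\pi(\log_2p-\log_3p-c_0),
$$
*we have*
$$
\Psi(V)=\exp\Big(-C_de^{\pi V/\delta}\big(1+O(e^{-\pi V/(2\delta)})\big)\Big),\tag{1}
$$
$$
\Psi(V)\le\Phi(V)=\exp\Big(-C_de^{\pi V/\delta}\big(1+O(1/V)\big)\Big).\tag{2}
$$

Compared with [4], this confirms the predicted constant, is sharp and uniform for odd $d$, and has a longer range. Sections 2 and 3 contain the whole proof. Section 4 matches the theorem with (A) and (B), including the numerical constants and small $V$.

One correction to (B) is unavoidable. Every arc has an endpoint where $|f|=\sqrt p$, so $\Phi(1)=1$ and (B) cannot hold literally at $V=1$. We obtain it for $V\ge1+\varepsilon$, for every fixed $\varepsilon>0$.

### What makes the proof simpler

1. The pointwise inequality $m\le M\le\sqrt{m^2+1}$ removes the maximum over $x$. It replaces the net, the maximal moment estimate and the digamma optimization in [4, §3].
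2. All mixed moments of $W$ are nonnegative, so the real direction is extremal for every $d$. The separate argument for odd orders in [4, §6] is not needed.
3. The derivative $\beta'$ is a distribution function. This evaluates the Laplace transform in one line, in place of the three-range analysis in [4, §5].

We also truncate the sum before exponentiating, so the comparison with the random model has a single error term.

The other ingredients are standard. The use of interpolation and Weil's bound follows [9, 2]. High moments and Laplace transforms are used for such problems in [7, 1, 4]. The lower bound uses Cramér's change of measure, which is applied to random harmonic series in [5]. The only deep input is Weil's bound, and no result of [4] is used.

## 2. Three lemmas

Throughout, $h$ runs over $\frac12,\frac32,\frac52,\dots$. For $h<p/2$ put
$$
w_h=\frac\omega\delta\Big(\chi\big(K+\tfrac12-h\big)-\chi\big(K+\tfrac12+h\big)\Big).
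$$

**Lemma 1.** *For every $K$ we have $m\le M\le\sqrt{m^2+1}$, and*
$$
\frac\pi\delta\,m=\Big|\sum_{h<p/2}\frac\pi p\cot\Big(\frac{\pi h}p\Big)w_h\Big|.\tag{3}
$$

*Proof.* We have $f(e(k/p))=\overline\chi(k)\tau$, where the Gauss sum $\tau$ has modulus $\sqrt p$. Let $z=e((K+x)/p)$ with $0<x<1$. Lagrange interpolation at the $p$-th roots of unity gives
$$
f(z)=\frac{\tau\,(z^p-1)}p\sum_{j=0}^{p-1}\frac{\overline\chi(K-j)}{e((j+x)/p)-1}.
$$
Now $1/(e(u)-1)=-\frac12-\frac i2\cot\pi u$, the values of $\chi$ sum to zero, and $|z^p-1|=2\sin\pi x$. Hence
$$
\frac{|f(z)|}{\sqrt p}=|g(x)|\sin\pi x,\qquad\text{where}\quad g(x)=\frac1p\sum_{j=0}^{p-1}\chi(K-j)\cot\frac{\pi(j+x)}p .
$$
Taking $x=\frac12$ and pairing $j$ with $p-1-j$ gives (3).

Each cotangent in $g$ decreases on $0<x<1$, so the differences in the next sum all have the same sign. The identity $\frac1p\sum_j\cot\frac{\pi(j+x)}p=\cot\pi x$ therefore gives
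$$
|g(x)-g(\tfrac12)|\le\frac1p\sum_{j=0}^{p-1}\Big|\cot\frac{\pi(j+x)}p-\cot\frac{\pi(j+1/2)}p\Big|=|\cot\pi x|.
$$
Thus $|f(z)|/\sqrt p\le m\sin\pi x+|\cos\pi x|\le\sqrt{m^2+1}$. The endpoints follow by continuity. ∎

Let $W_h$ be independent copies of $W$.

**Lemma 2.** *Take a product of $n$ factors from among the $w_h$ and $\overline{w_h}$, with repetitions allowed. Replacing each $w_h$ by $W_h$ changes its expectation by at most $n2^n/\sqrt p$.*

*Proof.* Weil's bound [6, Theorem 11.23] states that $|\sum_{K\bmod p}\chi(F(K))|\le(r-1)\sqrt p$ if $F\in\mathbb F_p[x]$ is monic, has $r$ distinct roots, and is not a $d$-th power.

The shifts $\frac12\pm h$ are distinct modulo $p$. So the replacement amounts to replacing the values $\chi(K+j)$ by independent uniform elements of $\mu_d$.

Expand the product into $2^n$ terms and write $\overline\chi=\chi^{d-1}$. Up to a coefficient of modulus at most $1$, each term is $\chi(F(K))$, where $F$ is a product of monic linear factors with $r\le n$ distinct roots. If $d$ divides every multiplicity, the expectation is $1-r/p$ before the replacement and $1$ after it. Otherwise it has modulus at most $n/\sqrt p$ before the replacement and is $0$ after it. ∎

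The variable $W$ is symmetric and $|W|\le1$. Also $\beta'(y)$ and $\beta''(y)$ are the mean and variance of $\operatorname{Re}W$ under the normalized weight $e^{y\operatorname{Re}W}$. Hence
$$
\beta'(0)=0,\qquad \beta'\le1,\qquad 0\le\beta''\le1,\qquad 0\le\beta(y)\le y^2/2.
$$
In particular, the series $\Lambda(s)=\sum_h\beta(s/h)$ converges and may be differentiated term by term.

**Lemma 3.**

*(a) For all $z\in\mathbb C$, we have $\mathbb E\,e^{\operatorname{Re}(zW)}\le e^{\beta(|z|)}$.*

*(b) We have $C_d\asymp1$, and $\Lambda'(s)=\log(s/C_d)+O(s^{-1/2})$ for all $s>0$.*

*Proof.* We claim that $\mathbb E\,W^a\overline W^b\ge0$ for all integers $a,b\ge0$, and that $W$ takes the value $1$.

For even $d$ this is clear, because $W$ has the law of $(X+X')/2$ and $\mathbb E\,X^a\overline X^b\in\{0,1\}$.

For odd $d$, the law of $W$ is invariant under multiplication by $\mu_d$ and by $-1$, hence by $\mu_{2d}$. Moreover $W\in|W|\mu_{2d}$, since
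$$
i\Big(e\Big(\frac jd\Big)-e\Big(\frac kd\Big)\Big)=-2\sin\Big(\frac{\pi(j-k)}d\Big)\,e\Big(\frac{j+k}{2d}\Big).
$$
So the moment equals $\mathbb E|W|^{a+b}$ if $2d\mid a-b$, and $0$ otherwise. Since $\max|W|=1$, the invariance also shows that $W$ takes the value $1$. This proves the claim.

Part (a) now follows from the expansion
$$
\mathbb E\,e^{\operatorname{Re}(zW)}=\sum_{a,b\ge0}\frac{z^a\overline z^{\,b}}{2^{a+b}\,a!\,b!}\,\mathbb E\,W^a\overline W^b .
$$

For (b), let $y\ge1$. The variable $X$ lies within $1/y$ of any given point of $\mu_d$ with probability at least $1/(2\pi y)$. So $\operatorname{Re}W\ge1-2/y$ with probability at least $(2\pi y)^{-2}$, and
$$
\beta(y)\ge y-2-2\log(2\pi y).\tag{4}
$$
By convexity, $1-\beta'(y)\le1-\beta(y)/y\ll\log(2y)/y$.

Thus $\beta'$ is, on $[0,\infty)$, the distribution function of a positive random variable $\xi$. This tail bound and the density bound $\beta''\le1$ give $\mathbb E\sqrt\xi\ll1$ and $\mathbb E|\log\xi|\ll1$. Hence $\log C_d=\mathbb E\log\xi-\gamma-\log4=O(1)$.

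Finally, $\sum_{h\le x}1/h=\log(4x)+\gamma+O(x^{-1/2})$ for all $x>0$. Therefore
$$
\Lambda'(s)=\sum_h\frac{\mathbb P(\xi\le s/h)}h=\mathbb E\sum_{h\le s/\xi}\frac1h=\log\frac s{C_d}+O(s^{-1/2}).\qquad∎
$$

## 3. Proof of the theorem

Put $Y=\pi m/\delta$, $v=\pi V/\delta$ and $t=C_de^v$. Then (1) says
$$
\mathbb P(Y\ge v)=\exp\big(-t+O(\sqrt t)\big).\tag{5}
$$
We first assume
$$
t_0\le t\le c\,\frac{\log p}{\log_2p},\tag{6}
$$
where $t_0$ is a large and $c$ a small absolute constant. We choose $c_0$ so that, in the range of the theorem, even $2t$ satisfies this upper bound.

Integrating Lemma 3(b) gives
$$
\Lambda(t)=tv-t+O(\sqrt t),\qquad \Lambda(t\pm\sqrt t)=\Lambda(t)\pm v\sqrt t+O(1).\tag{7}
$$
Let $J=t^3$. By (3), we have $Y=|T+U|$, where
$$
T=\sum_{h<J}\frac{w_h}h,\qquad U=\sum_{h<p/2}b_hw_h,\qquad b_h=\frac\pi p\cot\frac{\pi h}p-\frac{\mathbf 1_{h<J}}h.
$$
On $(0,\pi/2)$ we have $\cot x>0$ and $0\le1/x-\cot x\le1$. Since $\pi/p\le1/J$, it follows that $|b_h|\le1/\max(h,J)$. Thus $\sum b_h^2\ll1/J$ and $\sum|b_h|\ll\log p$.

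**Step 1: $U$ is negligible.** Expand $\mathbb E|\sum b_hW_h|^{2k}$. By symmetry, a term vanishes unless its $2k$ indices can be matched in equal pairs. There are $1\cdot3\cdots(2k-1)\le k^k$ matchings. So Lemma 2 gives
$$
\mathbb E|U|^{2k}\le\Big(k\sum b_h^2\Big)^k+\frac{2k}{\sqrt p}\Big(2\sum|b_h|\Big)^{2k}.\tag{8}
$$
Take $k=\lceil t\rceil$. By Markov's inequality and (6),
$$
\mathbb P\big(|U|>t^{-1/2}\big)\le\big(O(1/t)\big)^k+p^{-1/2}e^{O(t\log_2p)}\le e^{-2t}.\tag{9}
$$

**Step 2: exponential moments of $T$.** Let $|z|\le2t$. Then $\operatorname{Re}(zT)$ is a linear form in the $w_h$ and $\overline{w_h}$, and the moduli of its coefficients have sum $N\ll t\log t$. Apply Lemma 2 to each term of the exponential series. By (6),
$$
\Big|\mathbb E\,e^{\operatorname{Re}(zT)}-\prod_{h<J}\mathbb E\,e^{\operatorname{Re}(zW)/h}\Big|\le\sum_{n\ge0}\frac{n(2N)^n}{n!\sqrt p}=\frac{2Ne^{2N}}{\sqrt p}\le\frac12.
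$$
By Lemma 3(a), the product is at most $e^{\Lambda(|z|)}$. For real $z=s$, it is at least $1$ and equals $e^{\Lambda(s)+O(t^2/J)}$. Therefore
$$
\mathbb E\,e^{\operatorname{Re}(zT)}\ll e^{\Lambda(|z|)}\quad(|z|\le2t),\qquad
\mathbb E\,e^{s\operatorname{Re}T}\asymp e^{\Lambda(s)}\quad(0\le s\le2t).\tag{10}
$$

**Step 3: the upper bound.** Suppose $|T|\ge v-t^{-1/2}$. Since $v\asymp\log t$, we then have $\operatorname{Re}(e^{i\theta}T)\ge v-2t^{-1/2}$ on an interval of $\theta$ of length $2/t$. Hence, by (10),
$$
\frac2t\,e^{tv-2\sqrt t}\;\mathbb P\big(|T|\ge v-t^{-1/2}\big)\le\int_0^{2\pi}\mathbb E\,e^{t\operatorname{Re}(e^{i\theta}T)}\,d\theta\ll e^{\Lambda(t)}.
$$
With (7) and (9), this gives the upper bound in (5).

**Step 4: the lower bound.** Let $R=\operatorname{Re}T$, and let $Q$ be the probability measure on the residues $K$ that is proportional to $e^{tR}$. By (10) and (7),
$$
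\mathbb E_Q\,e^{\pm\sqrt t(R-v)}=e^{\mp v\sqrt t}\,\frac{\mathbb E\,e^{(t\pm\sqrt t)R}}{\mathbb E\,e^{tR}}\ll1.
$$
By Markov's inequality, $Q(|R-v|\le B/\sqrt t)\ge\frac12$ for some absolute constant $B$. On this event $e^{tR}\le e^{tv+B\sqrt t}$, so
$$
\mathbb P\big(|R-v|\le B/\sqrt t\big)\ge\tfrac12e^{-tv-B\sqrt t}\,\mathbb E\,e^{tR}=\exp\big(-t+O(\sqrt t)\big).
$$
Removing the event in (9) gives
$$
\mathbb P\big(Y\ge v-(B+1)/\sqrt t\big)\ge\exp\big(-t+O(\sqrt t)\big).
$$
Apply this with $v'=v+(B+1)/\sqrt t$ in place of $v$. The corresponding parameter $t'=t+O(\sqrt t)$ lies in $[t,2t]$, and $v'-(B+1)/\sqrt{t'}\ge v$. This proves (5) for $t\ge t_0$.

**Conclusion.** If $V\ge0$ and $t<t_0$, then $t\asymp1$, and $\mathbb P(Y\ge v)\asymp1$ by monotonicity and the case $t=t_0$. So (1) holds in the whole range, and also for $0\le V\le1$.

For $V\ge1$ we have $\sqrt{V^2-1}\ge V-1/V\ge0$. Lemma 1 therefore gives
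$$
\Psi(V)\le\Phi(V)\le\Psi(V-1/V),
$$
and (2) follows from (1). ∎

## 4. Recovering the statements of [4]

For large $p$ our range contains that of [4]. It remains to identify the constants and to put the estimate for bounded $V$ in the form (B).

### The constants

The variable $\eta=2\operatorname{Re}(\omega X)/\delta$ is symmetric and lies in $[-1,1]$. Put $\alpha(x)=\log\mathbb E\,e^{x\eta}$, so that $\beta(y)=2\alpha(y/2)$. Substituting $y=2x$ and integrating by parts twice gives
$$
C_d=\tfrac12e^{-\gamma-1-A_d},\qquad A_d=\int_0^1\frac{\alpha(x)}{x^2}\,dx+\int_1^\infty\frac{\alpha(x)-x}{x^2}\,dx .
$$
For $d=2$ we have $\alpha(x)=\log\cosh x=x-\log2+\log(1+e^{-2x})$. So $C_2$ is exactly the constant of [4, Theorem 1.1], and (1) proves (A).

For every even $d$, $C_d$ is the lower-bound constant reached at the end of [4, §5]. (The statement of Theorem 5.1 there prints $2C_d$, which gives a weaker bound.)

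The classical integral $\int_0^\infty\log x\,\operatorname{sech}^2x\,dx=\log(\pi/4)-\gamma$ [3, §4.371] evaluates $C_2$. For every $d$, the bounds $0\le\alpha\le\log\cosh$ and (4) give $-2-\log4\pi\le A_d\le A_2$. Hence
$$
0.123<\frac\pi8e^{-2\gamma}=C_2\le C_d<10 .
$$

For even $d$ we sharpen the upper bound. Expand $\mathbb E\,e^{x\operatorname{Re}X}$ in mixed moments and keep the diagonal terms. For $x\ge0$ this gives
$$
e^{\alpha(x)}\ge\sum_{a\ge0}\frac{(x/2)^{2a}}{a!^2}=\frac1\pi\int_0^\pi e^{x\cos\theta}\,d\theta=\frac{2e^x}\pi\int_0^1\frac{e^{-2xy^2}}{\sqrt{1-y^2}}\,dy .
$$
The series is at least $(1+x^2/8)^2$, so $\alpha(x)\ge x^2/4-x^4/64$.

For $x\ge2$, the last integral exceeds $\int_0^1e^{-2xy^2}dy$ by at least
$$
\Big(\frac\pi2-1\Big)e^{-2x}\ge\frac{e^{-2x}}{4x}\ge\int_1^\infty e^{-2xy^2}\,dy.
$$
So $\alpha(x)\ge x-\frac12\log(2\pi x)$ for $x\ge2$.

Using these two bounds on $[0,2]$ and $[2,\infty)$ respectively, we get $A_d\ge\frac{11}{24}-\frac14(1+\log4\pi)-\log2$. Thus
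$$
0.123<C_d<0.316\qquad(d\text{ even}),
$$
which lies inside the interval $[2.4\cdot10^{-6},\,0.3207]$ of [4].

### Bounded $V$

Formula (2) gives (B), with an absolute $O(1)$ for both parities, once $V$ exceeds an absolute constant $V_0$. For $V\le V_0$ we already know that $\Phi(V)\gg1$.

Fix $0<\varepsilon<1$. To extend (B) to $V\ge1+\varepsilon$, we need only $1-\Phi(1+\varepsilon)\gg_\varepsilon1$. By Lemma 1 it suffices to show that $\mathbb P(m\le\varepsilon)\gg_\varepsilon1$.

Write $Y=|T+U|$ as before, but now with $J$ fixed. The sum $\sum_{h<J}W_h/h$ is the difference of two independent, identically distributed variables with second moment $O(1)$. By Chebyshev's inequality and pigeonholing, their common law gives mass $\gg\varepsilon^2$ to some square of side $\varepsilon/4$. So the sum has modulus at most $\varepsilon/2$ with probability $\gg\varepsilon^4$, uniformly in $J$ and $d$.

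Both this sum and $T$ lie in a disc depending only on $J$. Take a continuous cutoff with values in $[0,1]$, equal to $1$ for $|z|\le\varepsilon/2$ and to $0$ for $|z|\ge\varepsilon$. Approximate it uniformly on that disc by a polynomial in $z,\overline z$, and apply Lemma 2. This gives $\mathbb P(|T|\le\varepsilon)\gg\varepsilon^4$ once $p$ is large in terms of $J$ and $\varepsilon$.

For such $p$, (8) with $k=1$ gives $\mathbb P(|U|>\varepsilon/2)\ll1/(J\varepsilon^2)$. Taking $J$ to be a large multiple of $\varepsilon^{-6}$, we obtain
$$
\mathbb P(m\le\varepsilon)\ge\mathbb P(Y\le3\varepsilon/2)\gg\varepsilon^4.
$$

Hence, for $p$ large in terms of $\varepsilon$ and uniformly over all orders $d\ge2$,
$$
\Phi(V)=\exp\Big(-\exp\Big(\frac{\pi V}\delta+O_\varepsilon(1)\Big)\Big)\qquad\text{for }\ 1+\varepsilon\le V\le\frac\delta\pi(\log_2p-\log_3p-c_0).
$$
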